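\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\Sal}{{\rm Sal}}
\newcommand{\Dyn}{{\rm Dyn}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title{Automorphisms of surfaces, signatures, and Salem numbers of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for each fixed $A\geqslant 20$, only an exponentially small proportion of the Salem numbers of degree $d$ below $d^A$ are dynamical degrees of surface automorphisms, and that the decay is no faster than exponential. For large even $d$, every interval of length $12$ between $d^2$ and $\exp(d^{1/8})$ contains a Salem number of degree $d$ that is not such a dynamical degree. The obstruction comes from the signatures of elements of Weyl groups, and is independent of the Picard number of the surface.
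\end{abstract}

\maketitle

\section{General introduction}

A {\it Salem number} is a real algebraic integer $\lambda>1$ whose other conjugates lie in the closed unit disc, at least one of them on its boundary. Its degree $d$ is even, and its conjugates are $\lambda$, $\lambda^{-1}$ and $d-2$ numbers of absolute value $1$. The {\it dynamical degree} of an automorphism of a compact K\"ahler surface is the spectral radius of its action on $H^2$. It is $1$, a quadratic unit or a Salem number, and its logarithm is the topological entropy.

\medskip
\noindent{\bf Question.} {\it Which Salem numbers are dynamical degrees of automorphisms of surfaces?}

\medskip
\noindent{\bf Definition.} A Salem number is {\it realizable} if it is the dynamical degree of an automorphism of a compact K\"ahler surface, or of a birational transformation of a projective surface over an algebraically closed field.

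\medskip
For $K3$ surfaces the question goes back to McMullen \cite{Mc1}, and the known answers are mostly positive. Bayer-Fluckiger \cite{B} realized all Salem numbers of degree $4,6,8,12,14$ and $16$, and Takada \cite{T1} all those of degree $20$. In degrees $10$, $18$ and $22$ there are arithmetic criteria for realization on a non-projective $K3$ surface (see \cite{GM}, \cite{BT}, \cite{B}, \cite{T2}).

In all degrees $d>22$ only rational surfaces can occur. By results of Nagata and Uehara, the realizable numbers are then the spectral radii of elements of the Weyl groups $W_N$, with $N$ arbitrary (see Proposition \ref{reduction}). Not all Salem numbers have this form. McMullen found exceptions below the smallest Pisot number (\cite{Mc2}, \cite{Mc3}). Blanc and Cantat \cite{BC} proved that the realizable numbers are well ordered, which gives further exceptions just above Pisot numbers. These results do not say whether realizability is the rule or the exception in large degree. We answer this for Salem numbers whose size is polynomial in their degree.

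Let $\Sal(d,T)$ be the number of Salem numbers $\lambda\leqslant T$ of degree $d$, and let $\Dyn(d,T)$ be the number of those that are realizable.

\begin{main}\label{A}
There exist absolute constants $C$ and $d_0$ such that, if $d\geqslant d_0$ is even and $T=d^A$ with $20\leqslant A\leqslant(\log d)^{1/3}$, then
$$\exp(-Cd)\ \leqslant\ \frac{\Dyn(d,T)}{\Sal(d,T)}\ \leqslant\ \exp\big(-A^{-CA^2}d\big).$$
\end{main}

For fixed $A$ the proportion thus lies between $e^{-Cd}$ and $e^{-cd}$, with $c>0$. In the whole range it is at most $\exp(-d^{1-o(1)})$. Non-realizable numbers continue to occur much further out.

\begin{main}\label{B}
If $d$ is even and sufficiently large, every interval of length $12$ contained in $[d^2,\exp(d^{1/8})]$ contains a non-realizable Salem number of degree $d$.
\end{main}

These two theorems are proved in \S\ref{negative} and \S\ref{positive}. The main difficulty is that $N$ is not bounded in terms of $d$: the characteristic polynomial may have a cyclotomic factor of any degree. To deal with it we use signatures of isometries, as in \cite{M} and \cite{B}, but for a different purpose. In \cite{B} they enter a reciprocity law, and matter modulo $4$. Here we use their fluctuations along the unit circle.

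Write $d=2n+2$. Let $y_1,\dots,y_n$ be the conjugates of $\lambda+\lambda^{-1}$ in $(-2,2)$, and define the {\it signature function} of $\lambda$ by
$$s_\lambda(u)=2\sum_{i=1}^n{\rm sgn}(y_i-u).$$
For large $n$, fix a prime $q\equiv1\ ({\rm mod}\ 4)$ with $n^{10}\leqslant q\leqslant 2n^{10}$, and set
$$G=\{2\cos(2\pi a/q)\ |\ 1\leqslant a\leqslant (q-1)/2\}.$$
We give $G$ the uniform probability measure.

\begin{main}\label{C}
For every sufficiently large even $d$ there is a set $\mathcal F$ of functions $G\to\R$ with the following properties, where $C$ is an absolute constant.

{\rm (a)} Every ball of radius $n^{1/4}$ in $L^2(G)$ contains at most $\exp(Cn^{3/4})$ elements of $\mathcal F$.

{\rm (b)} If $\lambda\leqslant\exp(d^{1/8})$ is a realizable Salem number of degree $d$, then there exists $F\in\mathcal F$ such that
$$\max_{u\in G}|s_\lambda(u)-F(u)|\leqslant C\Big(1+\frac{\log\lambda}{\log d}\Big).$$
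\end{main}

We also need to count Salem numbers when the degree grows. Set
$$v_n=2^{n(n+1)}\prod_{k=0}^{n-1}\frac{k!^2}{(2k+1)!}.$$

\begin{main}\label{D}
Uniformly for $T\geqslant d^{20}$, we have
$$\Sal(d,T)=\big(1+O(1/d)\big)\,\frac{v_n}{n+1}\,T^{n+1}.$$
\end{main}

For fixed $d$ and $T\to\infty$, this main term is due to G\"otze and Gusakova \cite{GG}, who also found the connection with the Jacobi ensemble used in \S\ref{fluctuations}.

Our results concern large degrees only. They say nothing new about $K3$ surfaces, and the method gives no obstruction when $d$ is fixed and $\lambda\to\infty$. The exponents $20$, $1/3$ and $1/8$ have not been optimized.

\medskip
The paper has three parts. Part I is about Weyl groups, and proves Theorem \ref{C}. Part II is about Salem polynomials, and proves Theorem \ref{D}. Part III draws the consequences for surfaces. Throughout, $n$ is sufficiently large. The letters $C,c$ denote positive absolute constants that may change from line to line, and all implied constants are absolute.

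\bigskip
\centerline{\bf Part I : Signatures of elements of Weyl groups}
\bigskip

An element of $W_N$ of spectral radius $\lambda$ is conjugate to one of degree $O(\lambda^2)$. After a modification of small rank, such an element is a signed permutation outside a small set of coordinates. The lengths of the cycles of this permutation are not bounded, but on $G$ they only matter modulo $q$.

\section{Definitions, notation and basic facts}

{\it Weyl groups}

\medskip
Let $\Z^{1,N}$ be the lattice with orthogonal basis $e_0,\dots,e_N$, where $e_0^2=1$ and $e_i^2=-1$ for $i\geqslant1$. The group $W_N$ is generated by the permutations of $e_1,\dots,e_N$ and the {\it quadratic reflections}, that is, the reflections in the vectors $e_0-e_i-e_j-e_k$. It fixes $3e_0-\sum e_i$. We may assume that $N\geqslant10$.

A vector $De_0-\sum m_ie_i$ has {\it degree} $D$ and {\it multiplicities} $m_i$. The degree of $w\in W_N$ is $\deg w=e_0\cdot we_0$. The vectors of the orbit $W_Ne_0$ satisfy the classical relations (see \cite{DO})
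\begin{equation}\label{noether}
\begin{gathered}
\textstyle\sum m_i=3D-3,\qquad \sum m_i^2=D^2-1,\\
m_i\geqslant0,\qquad m_i+m_j\leqslant D\quad(i\ne j).
\end{gathered}
\end{equation}

Let $f=e_0-e_1$, and let $\Omega\subset\{2,\dots,N\}$ have even cardinality. The {\it de Jonqui\`eres involution} $J_\Omega$, with centre $1$, fixes $f$ and the $e_i$ with $i\notin\Omega\cup\{0,1\}$, and satisfies
$$J_\Omega e_i=f-e_i\quad(i\in\Omega),\qquad J_\Omega e_0=e_0+\tfrac12|\Omega|f-\sum_{i\in\Omega}e_i.$$
It belongs to $W_N$: split $\Omega$ into pairs $\{i,j\}$, and compose the transpositions $(i\,j)$ with the reflections in $f-e_i-e_j$. Any index $\geqslant1$ may serve as centre.

If $w\in W_N$ has spectral radius $\lambda>1$, it has isotropic eigenvectors $\theta_\pm$ of positive degree, with eigenvalues $\lambda^{\pm1}$ and $\theta_+\cdot\theta_-=1$. Their orthogonal complement is negative definite. By Kronecker's theorem, the characteristic polynomial of $w$ is the minimal polynomial of $\lambda$ times a product of cyclotomic polynomials.

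\begin{prop}\label{reduction}
A Salem number of degree $>22$ is realizable if and only if it is the spectral radius of an element of some $W_N$. It is then the dynamical degree of an automorphism of a complex rational surface.
\end{prop}

\begin{proof}
An automorphism of positive entropy of a non-rational compact K\"ahler surface descends to a torus, a $K3$ surface or an Enriques surface \cite{Ca}, and these have $b_2\leqslant22$. A birational transformation whose dynamical degree is a Salem number of degree $>22$ is conjugate to an automorphism of a rational surface (\cite{BC}, Theorems A and B). Such an automorphism acts on the Picard group as an element of $W_N$ (Nagata \cite{N}; see \cite{BC}, \S2). Conversely, every spectral radius of an element of $W_N$ is the dynamical degree of an automorphism of a complex rational surface (\cite{U}, Theorem 1.1).
\end{proof}

{\it Signature functions}

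\begin{defn}
For an isometry $g$ of a real quadratic space and $u\in(-2,2)$, let $s_g(u)$ be the signature (positive index minus negative index) of the form
$$v\longmapsto u\,(v\cdot v)-2\,(v\cdot gv).$$
\end{defn}

If $g-g'$ has rank $r$, the two forms agree on a subspace of codimension $r$, hence
\begin{equation}\label{rank}
|s_g-s_{g'}|\leqslant2r.
\end{equation}
On a negative definite space, $s_g(u)=\sum{\rm sgn}(z+z^{-1}-u)$, the sum being over the eigenvalues $z$ of $g$. Write $u=2\cos2\pi t$ with $0<t<1/2$. Set $\saw{x}=x-\lfloor x\rfloor-1/2$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$. The roots of $X^k-1$ contribute
$$\psi_k(u)=k(4t-1)-4\saw{kt}$$
to this sum. We call $\sum a_k\psi_k$, with $a_k\in\Z$, a {\it cyclotomic function of degree} $\sum ka_k$. Every product of cyclotomic polynomials has the form $\prod(X^k-1)^{a_k}$. Therefore, if the spectral radius of $w\in W_N$ is a Salem number $\lambda$ of degree $d$, then
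\begin{equation}\label{split}
s_w-s_\lambda\ \text{ is a cyclotomic function of degree }N+1-d.
\end{equation}
Note that the plane spanned by $\theta_\pm$ contributes $0$.

\section{Conjugates of small degree}

The following is an analogue, inside a fixed group $W_N$, of \cite{BC}, Theorem C.

\begin{prop}\label{conjugate}
An element $w\in W_N$ of spectral radius $\lambda>1$ is conjugate in $W_N$ to an element of degree $O(\lambda^2)$.
\end{prop}

\begin{proof}
Minimize $x\cdot ge_0$ over $g\in W_N$ and $x=e^s\theta_++e^{-s}\theta_-$, $s\in\R$. The minimum exists: using powers of $w$ we may restrict $s$ to a compact interval, and then only finitely many vectors $ge_0$ give a value below a given bound. After conjugating $w$ and rescaling $\theta_\pm$, it is attained at $g=1$ and
$$x=\theta_++\theta_-=De_0-\textstyle\sum m_ie_i,\qquad m_1\geqslant m_2\geqslant\cdots.$$
We have $x^2=2$ and $\sum m_i=3D$. The $m_i$ are $\geqslant0$, because $\theta_\pm$ are limits of positive multiples of $w^{\pm k}e_0$. By minimality, $r=D-m_1-m_2-m_3\geqslant0$.

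Let $v^2\geqslant0$, and set $\alpha_\pm=v\cdot\theta_\pm$. The component of $v$ orthogonal to $\theta_\pm$ has square $v^2-2\alpha_+\alpha_-$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{displacement}
v\cdot wv\leqslant(\lambda+\lambda^{-1}+2)\alpha_+\alpha_-\leqslant\lambda\,(v\cdot x)^2.
\end{equation}
In particular $\deg w\leqslant\lambda D^2$. It remains to show that $D^2=O(\lambda)$, and we may suppose $D$ large. The equations $x^2=2$ and $\sum m_i=3D$ give
$$2=r(D+m_1+m_2-2m_3)+2(m_1m_2-m_3^2)+\sum_{i\geqslant4}m_i(m_3-m_i).$$
All terms are $\geqslant0$. Hence $r\leqslant2/D$, $m_1\geqslant D/4$ and $m_2(m_1-m_3)\leqslant1$.

If $m_2\leqslant m_1/2$, then $m_2=O(1/D)$, and $v=e_0-e_1$ satisfies $v\cdot x=O(1/D)$. Otherwise $m_1,m_2,m_3$ are all $D/3+O(1/D)$, and
$$\sum_{i\geqslant4}\min(m_i,m_3-m_i)=O(1/D).$$
As $\sum m_i=3D$, exactly nine of the $m_i$ exceed $m_3/2$. Then $v=3e_0-e_1-\dots-e_9$ satisfies $v\cdot x=\sum_{i>9}m_i=O(1/D)$.

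In both cases $v$ is integral and isotropic. Since $\lambda$ is irrational, $v$ is not an eigenvector of $w$, so $v\cdot wv\geqslant1$. Now (\ref{displacement}) gives $D^2=O(\lambda)$.
\end{proof}

\section{Halving the degree}

We use the reduction procedure of Noether and Castelnuovo (see \cite{BF} for a modern treatment). What matters here is the number of coordinates involved, not the number of steps. We say that an isometry is {\it supported on} $Z\subset\{1,\dots,N\}$ if it fixes $e_i$ for all $i\notin Z\cup\{0\}$.

\begin{lemma}\label{halving}
Let $v\in W_Ne_0$ have degree $D\geqslant2$. There exist $b\in W_N$, supported on at most $48$ indices and of Euclidean operator norm $\leqslant4D^2$, and a de Jonqui\`eres involution $J_\Omega$, possibly trivial, such that $J_\Omega bv$ has degree $D''\leqslant D/2$ and $|\Omega|\leqslant12D/D''$.
\end{lemma}

\begin{proof}
Consider any vector of $W_Ne_0$, of degree $D'$, and set $a=D'-m_1\geqslant1$. By (\ref{noether}),
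\begin{equation}\label{identity}
\sum_{i\geqslant2}m_i\Big(m_i-\frac a2\Big)=a\Big(D'-\frac{3a}2\Big)+\frac{3a}2-1.
\end{equation}
Suppose that $D'\geqslant2$ and $m_1\geqslant m_2\geqslant\cdots$. Then $m_1>D'/3$, so that $D'-3a/2=m_1-a/2>0$. If we had $m_3\leqslant a/2$, the left side of (\ref{identity}) would be at most $a(m_1-a/2)$, because $m_2\leqslant\min(a,m_1)$. This is impossible, hence $m_3>a/2$. The quadratic reflection at the three largest multiplicities therefore lowers the degree and these three multiplicities, and leaves the others unchanged.

Starting from $v$, apply such reflections as long as $D'>D/2$ and $m_1<3D'/4$, and let $b$ be their product. Each index used has multiplicity $>D/16$ at the time it is used, hence also in $v$. There are fewer than $48$ such indices. The norm of $b$ is $e^\rho$, where $\rho$ is the hyperbolic distance from $e_0$ to $be_0$. Since $v$ and $bv$ have degree $\leqslant D$, the triangle inequality gives $e^\rho\leqslant4D^2$.

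If the process stops with $D'\leqslant D/2$, take $\Omega=\varnothing$. Otherwise $a\leqslant D'/4$. Let $\Omega$ be the set of $i\geqslant2$ with $m_i>a/2$, with one element removed if their number is odd. The involution $J_\Omega$ preserves $a$, and replaces $m_i$ by $a-m_i$ for $i\in\Omega$. For the new vector, the left side of (\ref{identity}) is at most $a^2/2$. Hence $D''<2a\leqslant D/2$, and $|\Omega|\leqslant6D'/a\leqslant12D/D''$.
\end{proof}

\section{Signature functions of realizable Salem numbers}

The next lemma says that the Stickelberger lattice has few short vectors. Related $L^2$ estimates for sums of sawtooth functions are used in \cite{BB}.

\begin{lemma}\label{sawtooth}
Let $c_j\in\Z$ for $1\leqslant j\leqslant(q-1)/2$. The function $2\cos2\pi t\mapsto\sum c_j\saw{jt}$ has norm at least $c\,(\sum c_j^2)^{1/2}/\log q$ in $L^2(G)$.
\end{lemma}

\begin{proof}
The function $\varphi(a)=\sum c_j\saw{ja/q}$ on $(\Z/q\Z)^\times$ is odd. For an odd Dirichlet character $\chi$ modulo $q$, the classical formula for $L(1,\chi)$ gives
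$$\Big|\sum_a\overline\chi(a)\varphi(a)\Big|=\frac{\sqrt q}{\pi}\,|L(1,\chi)|\,\Big|\sum_jc_j\chi(j)\Big|.$$
As $q\equiv1\ ({\rm mod}\ 4)$, an odd character is not real, so $|L(1,\chi)|\geqslant c/\log q$ (see \cite{MV}, Chapters 9 and 11, for both facts). Moreover,
$$\sum_{\chi\ {\rm odd}}\Big|\sum_jc_j\chi(j)\Big|^2=\frac{q-1}2\sum c_j^2.$$
We conclude by Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\lambda\leqslant\exp(d^{1/8})$ be realizable of degree $d$. By Propositions \ref{reduction} and \ref{conjugate}, it is the spectral radius of some $w\in W_N$ with $\deg w=O(\lambda^2)$.

\medskip
{\it Step} 1 : {\it a modification of small rank.} Apply Lemma \ref{halving} repeatedly to $we_0$ until $e_0$ is reached. The stabilizer of $e_0$ in $W_N$ consists of permutations, so
$$w=b_1^{-1}J_{\Omega_1}\cdots b_k^{-1}J_{\Omega_k}P_0,$$
where $P_0$ is a permutation and $k\leqslant\log_2\deg w=O(n^{1/8})$. Call $\Omega_j$ {\it large} if $|\Omega_j|>n^{1/8}$. The corresponding step divides the degree by at least $n^{1/8}/12$, so the number of large sets is $O(1+\log\lambda/\log d)$.

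Let $\iota_\Omega$ be the isometry changing the signs of the $e_i$, $i\in\Omega$. It agrees with $J_\Omega$ on the orthogonal complement of $f$ and $\sum_{i\in\Omega}e_i$. Let $w_0$ be obtained from $w$ by replacing $J_\Omega$ with $\iota_\Omega$ for every large $\Omega$. By (\ref{rank}),
\begin{equation}\label{close}
|s_w-s_{w_0}|=O(1+\log\lambda/\log d).
\end{equation}
Moving the sign changes to the right, we write $w_0=hP$. Here $Pe_0=e_0$ and $Pe_i=\pm e_{\pi(i)}$ for a permutation $\pi$. The integral isometry $h$ is supported on a set $Z$ of $O(n^{1/4})$ indices. It is a product of $O(n^{1/8})$ factors of norm $\exp O(n^{1/8})$, so its norm is $\exp O(n^{1/4})$.

\medskip
{\it Step} 2 : {\it shortening the cycles.} Call the elements of $\{0\}\cup Z\cup\pi^{-1}(Z)$ {\it special}, and the other indices {\it ordinary}. For an ordinary index $i$, we have $w_0e_i=\pm e_{\pi(i)}$ and $w_0^{-1}e_i=\pm e_{\pi^{-1}(i)}$. The cycles of $\pi$ consisting of ordinary indices split off, and contribute a cyclotomic function to $s_{w_0}$, of degree equal to their total length.

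Consider the Gram matrix of the form defining $s_{w_0}(u)$ on the remaining indices. Its ordinary indices form $O(n^{1/4})$ paths, each attached at both ends to special indices. Along a path, the diagonal entries are $-u$ and the entries joining neighbours are $\pm1$. After changing signs of basis vectors, we may assume that all of the latter are $+1$, except possibly the last one.

Let $u=2\cos\vartheta\in G$, with $\vartheta=2\pi a/q$. The adjacency matrix $A_l$ of a path with $l$ vertices satisfies $\det(u-A_l)=\sin((l+1)\vartheta)/\sin\vartheta$. This is $0$ for $l=q-1$ and $1$ for $l=q$. Hence $(u-A_q)^{-1}$ has entries $0$ at $(1,1)$ and $(q,q)$, and $1$ at $(1,q)$.

If a path has at least $q+2$ vertices, take the Schur complement with respect to $q$ consecutive interior vertices. By the above, this deletes these vertices, joins their two neighbours by an entry $1$, and changes nothing else. The eigenvalues of $A_q$ are $2\cos(\pi j/(q+1))$, $1\leqslant j\leqslant q$, and exactly $2a$ of them exceed $u$. So the deleted block $A_q-u$ has signature $4a-q=\psi_q(u)$.

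Repeating this, we reach a symmetric matrix $M(u)$, of size $\mu$ say, in which all paths have at most $q+1$ vertices. On $G$, the difference $s_{w_0}-{\rm sign}\,M$ is a cyclotomic function of degree $N+1-\mu$. Up to renumbering, $M$ is determined by $O(n^{1/2})$ integers of size $\exp O(n^{1/4})$, giving its special block, and by the length, sign and endpoints of each path. It therefore belongs to a list $\mathcal M$ of $\exp O(n^{3/4})$ matrices depending only on $d$.

\medskip
{\it Step} 3 : {\it the family $\mathcal F$.} With $u=2\cos2\pi t$, let $\mathcal F$ be the set of functions
$$F(u)={\rm sign}\,M(u)+(d-\mu)(4t-1)+4\sum_{j=1}^{(q-1)/2}c_j\saw{jt},$$
where $M\in\mathcal M$ has size $\mu$ and $c_j\in\Z$. For $t=a/q$, the number $\saw{jt}$ is an odd function of $j$ modulo $q$. Hence (\ref{split}), (\ref{close}) and Step 2 imply (b).

If two elements of $\mathcal F$ with the same $M$ lie in a ball of radius $n^{1/4}$, Lemma \ref{sawtooth} gives $\sum(c_j-c'_j)^2=O(n^{1/2}\log^2n)$. There are at most $q^\rho$ vectors of $\Z^{(q-1)/2}$ of squared length $\leqslant\rho$. The ball therefore contains at most $|\mathcal M|\exp O(n^{1/2}\log^3n)$ elements of $\mathcal F$, and (a) follows.
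\end{proof}

\bigskip
\centerline{\bf Part II : Salem polynomials of large degree}
\bigskip

We first compare the number of Salem polynomials having their roots in a given region with the volume of that region. The lattice of integral polynomials is not always fine enough for a direct comparison, but the resulting error terms are integrals of the same kind in fewer variables. We then show that the region described by Theorem \ref{C} has exponentially small relative volume.

\section{Counting Salem polynomials}

\begin{notation}
Set
$$\delta=2n^{-7},\quad\varepsilon=n^{-8},\quad\gamma=n^{-9},\quad\eta=n^{-12},\quad\sigma=n^{-15},$$
and $I=[-2-\delta,2+\delta]$. For a tuple $y$, let $\Delta(y)=\prod_{i<j}|y_i-y_j|$. For a set of indices $H$, let $y_H$ be the corresponding subtuple, and $H^c$ the complement. Let ${\bf P}_r$ be the probability measure on $\{x\in I^r\ |\ x_1<\dots<x_r\}$ with density proportional to $\Delta(x)$.

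For $a\in\Z$, let $\mathcal S_a$ be the set of monic $R\in\Z[Y]$ of degree $n+1$ and trace $a$ with one root $>2$ and $n$ roots in $[-2,2]$. Let $y(R)$ be the tuple of the latter roots, in increasing order. Set $a'=\max(a,n^{18})$.
\end{notation}

Salem numbers $\lambda$ of degree $d$ correspond to the irreducible elements of the sets $\mathcal S_a$, by taking the minimal polynomial of $\lambda+\lambda^{-1}$. We have $|a-\lambda|\leqslant2n+1$.

The measure $\Delta(y)dy$ on increasing tuples corresponds to Lebesgue measure on the coefficients of $\prod(Y-y_i)$. By Selberg's formula, its mass on $[-2,2]^n$ is $v_n$ (see \cite{GG}). From $v_n/v_{n-1}=2\cdot4^n/\big(n\binom{2n}n\big)$, we get
\begin{equation}\label{volume}
(c/\sqrt n)^n\leqslant v_n\leqslant(C/\sqrt n)^n,\qquad v_{n-j}\leqslant n^jv_n.
\end{equation}
Replacing $[-2,2]$ by $I$ multiplies these masses by $1+O(n^{-5})$.

The following device for separating roots is in the spirit of \cite{Nu}.

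\begin{lemma}\label{smoothing}
Let $R$ be monic, of degree $\leqslant n+1$, with real roots. Define $\widetilde R(y)={\rm Re}\,R(y+i\varepsilon)$ for $y\in\R$. The roots of $\widetilde R$ are real and at least $2\gamma$ apart, and the $k$-th largest roots of $R$ and $\widetilde R$ differ by at most $\delta-\eta$.
\end{lemma}

\begin{proof}
Let $\phi(y)=\sum\arg(y+i\varepsilon-r)$, summed over the roots $r$ of $R$. It decreases from $\pi\deg R$ to $0$, and $|\phi'|\leqslant(n+1)/\varepsilon$. The $k$-th largest root of $\widetilde R$ is the solution of $\phi=(k-\frac12)\pi$, and this gives the first two assertions. If $r_k$ is the $k$-th largest root of $R$, then
$$\phi(r_k+(n+1)\varepsilon)<(k-1)\pi+1,\qquad\phi(r_k-(n+1)\varepsilon)>k\pi-1.$$
This gives the third.
\end{proof}

The map $R\mapsto\widetilde R$ is linear, and preserves the two leading coefficients of every polynomial. In particular it preserves volumes.

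Let $P$ be monic of degree $n+1$, with roots $y_1<\dots<y_n<\tau$ at least $\gamma$ apart, and $y_i\in I$. Define an isomorphism from the polynomials of degree $<n$ to Euclidean $\R^n$ by
$$\Phi(p)=\big(p(y_i)/P'(y_i)\big)_{1\leqslant i\leqslant n}.$$
For $0\leqslant j<n$, let $h_j$ be the minimum of $|\Phi(p)|$ over the monic real $p$ of degree $j$. If a lattice $\Lambda$ has a basis of monic polynomials of degrees $0,\dots,n-1$, the $h_j$ are the Gram--Schmidt lengths of the corresponding basis of $\Phi(\Lambda)$.

\begin{lemma}\label{local}
{\rm (a)} Let $|y^*-y|_\infty\leqslant\eta$, and let $P^*$ be the monic polynomial with the same degree and trace as $P$ that vanishes at $y_1^*,\dots,y_n^*$. Then
$$|\Phi(P^*-P)-(y-y^*)|_\infty=O(\eta n^{-2}).$$

{\rm (b)} We have $h_k\leqslant3h_j$ for $k\geqslant j$.

{\rm (c)} For $0\leqslant j\leqslant n$ we have, with equality if $j=0$,
$$\prod_{k\geqslant j}h_k^{-1}\leqslant\sum_{|H|=j}\Delta(y_{H^c})\prod_{i\notin H}(\tau-y_i).$$
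\end{lemma}

\begin{proof}
(a) The last root $\tau^*$ of $P^*$ is within $n\eta$ of $\tau$. Hence
$$\frac{P^*(y_i)}{P'(y_i)}=(y_i-y_i^*)\,\frac{y_i-\tau^*}{y_i-\tau}\prod_{k\ne i}\frac{y_i-y_k^*}{y_i-y_k}=(y_i-y_i^*)\big(1+O(n\eta/\gamma)\big).$$

(b) Multiply by the monic Chebyshev polynomial of $I$ of degree $k-j$, which is bounded by $3$ on $I$.

(c) The Cauchy--Binet formula gives
$$\prod_{k<j}h_k\leqslant\sum_{|H|=j}\Delta(y_H)\prod_{i\in H}|P'(y_i)|^{-1},$$
with equality for $j=0$ and $j=n$. Divide by the equality for $j=n$, and use
$$\Delta(y_H)\prod_{i\notin H}|P'(y_i)|=\Delta(y)\Delta(y_{H^c})\prod_{i\notin H}(\tau-y_i).\qedhere$$
\end{proof}

\begin{prop}\label{upper}
Let $\mathcal S\subset\mathcal S_a$. Let $U$ be the set of points of $I^n$ which, after reordering, are within $\delta$ of some $y(R)$, $R\in\mathcal S$, in every coordinate. Set
$$p_j=\sup_{z\in I^j}{\bf P}_{n-j}\{x\ |\ (x,z)\in U\}.$$
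Then
$$|\mathcal S|\leqslant\big(1+O(1/n)\big)\,v_n\,a'^{\,n}\sum_{j=0}^n(5n^{-2})^jp_j.$$
\end{prop}

\begin{proof}
The polynomials $\widetilde R$, $R\in\mathcal S$, have trace $a$. They lie in a coset of a lattice $\Lambda$ having a basis of monic polynomials of degrees $0,\dots,n-1$. Tile $\R^n$ by cubes of side $\eta$, and assign each $\widetilde R$ to the cube containing the tuple of its $n$ smallest roots. Let $\mathcal C$ be a cube that occurs, and let $P$ be a polynomial assigned to it. By Lemma \ref{smoothing}, $\mathcal C$ is contained in the set $U^<$ of increasing tuples of $U$.

By Lemma \ref{local} (a), the polynomials assigned to $\mathcal C$ give distinct points of a coset of $\Phi(\Lambda)$, lying in a cube of side $\eta(1+O(n^{-2}))$. Let $j$ be the first index with $h_j\leqslant\sigma$, or $j=n$ if there is none. Centre at each of these points a box parallel to the Gram--Schmidt directions, with side $\sigma$ for $k<j$ and $h_k$ for $k\geqslant j$. The boxes have disjoint interiors. By Lemma \ref{local} (b), their diameter is at most $3\sqrt n\,\sigma=O(\eta n^{-2})$. The number of points is therefore at most
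$$\big(1+O(1/n)\big)\,\eta^n\sigma^{-j}\prod_{k\geqslant j}h_k^{-1}.$$
We have $\tau-y_i\leqslant a'(1+n^{-2})$. On $\mathcal C$, each $\Delta(y_{H^c})$ varies by a factor $1+O(n^2\eta/\gamma)=1+O(1/n)$. Using Lemma \ref{local} (c) and summing over the cubes, we obtain
$$|\mathcal S|\leqslant\big(1+O(1/n)\big)\,a'^{\,n}\sum_H(\sigma a')^{-|H|}\int_{U^<}\Delta(y_{H^c})\,dy.$$
By symmetry and (\ref{volume}),
\begin{equation}\label{symmetry}
\sum_{|H|=j}\int_{U^<}\Delta(y_{H^c})\,dy\leqslant\big(1+O(1/n)\big)\frac{5^j}{j!}\,n^jv_n\,p_j.
\end{equation}
Since $\sigma a'\geqslant n^3$, the proposition follows.
\end{proof}

\begin{prop}\label{lower}
If $a\geqslant n^{18}$, then $|\mathcal S_a|\geqslant(1-O(1/n))\,v_na^n$.
\end{prop}

\begin{proof}
Let $U_0$ be the set of increasing tuples in $[-2+\delta,2-\delta]^n$ with gaps $\geqslant2\gamma$. Applying Lemma \ref{smoothing} to the monic polynomials of degree $n$ with roots in $[-2+2\delta,2-2\delta]$, we see that $\int_{U_0}\Delta\geqslant(1-O(1/n))v_n$.

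In each cube $\mathcal C$ of the tiling that meets $U_0$, choose $y\in U_0$. Let $P$ have roots $y_1,\dots,y_n$ and $\tau=a-\sum y_i$. Call $\mathcal C$ {\it good} if $h_0\leqslant\sigma$. If $\mathcal C$ is not good, then $\sigma<\sum|P'(y_i)|^{-1}$, and so
$$\Delta(y^*)\leqslant\frac{3}{\sigma a}\sum_{|H|=1}\Delta(y^*_{H^c})\qquad\text{for all }y^*\in\mathcal C.$$
The computation (\ref{symmetry}), with $I^n$ in place of $U$, shows that these cubes have total mass $O(n^{-2}v_n)$ for $\Delta(y)dy$.

Let $\mathcal C$ be good. The continuous map $y^*\mapsto y-\Phi(P^*-P)$ moves each coordinate of a point of $\mathcal C$ by $O(\eta n^{-2})$. By Brouwer's theorem, the image of the interior of $\mathcal C$ contains a cube of side $\eta(1-O(n^{-2}))$. The integral polynomials $P^*$ correspond to a coset of a lattice. A fundamental domain of this lattice is a box with sides $h_k\leqslant3\sigma$. Hence the number of $R\in\mathcal S_a$ with $y(R)$ interior to $\mathcal C$ is at least
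$$\big(1-O(1/n)\big)\,\eta^n\prod_kh_k^{-1}\geqslant\big(1-O(1/n)\big)\,a^n\int_{\mathcal C}\Delta.$$
It remains to sum over the good cubes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Kronecker's theorem, a reducible element of $\mathcal S_a$ has a root $\zeta+\zeta^{-1}$, where $\zeta$ is a root of unity of degree $\leqslant2n$. There are at most $n^3$ such numbers, and their $\delta$-neighbourhoods have total length $O(n^{-4})$.

Put the points of ${\bf P}_n$ in random order. The conditional density of one point, given the others, is the absolute value of a polynomial of degree $<n$. By Markov's inequality for polynomials, it is $O(n^2)$. So in Proposition \ref{upper}, applied to the reducible elements, we have $p_0=O(n\cdot n^2\cdot n^{-4})$. Their number is therefore $O(v_na'^{\,n}/n)$.

By Propositions \ref{upper} and \ref{lower}, the set $\mathcal S_a$ has $(1+O(1/n))v_na^n$ irreducible elements if $a\geqslant n^{18}$, and $O(v_nn^{18n})$ otherwise. It is empty if $a\leqslant-2n$. Summing over $a\leqslant T+O(n)$ gives the theorem.
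\end{proof}

\section{Fluctuations of the signature}\label{fluctuations}

For $y\in\R^n$, set $s_y(u)=2\sum{\rm sgn}(y_i-u)$. We say that $y$ is {\it $K$-admissible} if there exist $y'$ with $|y'-y|_\infty\leqslant\delta$ and $F\in\mathcal F$ such that $|s_{y'}-F|\leqslant K$ on $G$.

\begin{prop}\label{probability}
Let $K$ be an integer with $2\leqslant K\leqslant(\log n)^{2/5}$. Let $n/2\leqslant r\leqslant n$ and $z\in I^{n-r}$. Then
$${\bf P}_r\{x\ |\ (x,z)\text{ is $K$-admissible}\}\leqslant\exp\big(-K^{-CK^2}n\big).$$
\end{prop}

We begin with a lemma.

\begin{lemma}\label{block}
Let $W$ be a continuous log-concave probability density on a compact interval, and let $E$ be a subinterval with $\int_EW\geqslant1/3$. For the probability measure proportional to $\Delta(t)\prod_{i=1}^KW(t_i)\,dt$, the event that all the $t_i$ lie in $E$ has probability at least $K^{-CK^2}$.
\end{lemma}

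\begin{proof}
After an affine change of variable, $\max W=W(0)=1$. If $W(t)=e^{-s}$ with $s>0$, log-concavity gives $1\geqslant|t|(1-e^{-s})/s$, hence $|t|\leqslant s+1$. Thus $W(t)\leqslant e^{1-|t|}$. Expanding the Vandermonde determinant, we get
$$\int\Delta(t)\prod W(t_i)\,dt\leqslant K!\prod_{i<K}(2e\cdot i!)\leqslant K^{CK^2}.$$
The restriction of $W$ to $E$, normalized, is a density $\leqslant3$. For two independent points with this density, the expectation of $\log|t-t'|$ is $\geqslant-C$. By Jensen's inequality, the same integral over $E^K$ is at least $3^{-K}e^{-CK^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{probability}]
Call $x_i$ a {\it separator} if $K+1$ divides $i$. Between two consecutive separators lies a {\it block} of $K$ points. There are $B=\lfloor r/(K+1)\rfloor-1$ blocks. A block is {\it long} if its separators are at least $n^{-3}$ apart.

\medskip
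{\it Step} 1 : {\it half of the blocks are long.} Otherwise, at least $g=\lceil r/3\rceil$ gaps $x_{i+1}-x_i$ are $<n^{-3}$. The set of such $x$ has Lebesgue measure at most $10^rn^{-3g}/(r-g)!$. Hadamard's inequality, applied in the basis of monic Chebyshev polynomials, gives $\Delta(x)\leqslant(9r)^{r/2}$. By (\ref{volume}), the probability of this set is at most $C^r/(r-g)!\leqslant e^{-n}$. From now on we condition on the separators, and assume that at least $B/2$ blocks are long.

\medskip
{\it Step} 2 : {\it few functions $F$ can occur.} If $x$ and $x^*$ have the given separators, then $|s_{(x,z)}-s_{(x^*,z)}|=O(K)$. Moving the coordinates of a tuple by at most $\delta$ changes its signature function on a proportion $O(n\sqrt\delta)=O(n^{-5/2})$ of $G$, and by at most $4n$. This is a change of $O(1)$ in $L^2(G)$. Hence all the functions $F$ that witness admissibility, for some $x$ with these separators, lie in a ball of radius $O(K)$. By Theorem \ref{C} (a), there are at most $\exp(Cn^{3/4})$ of them. We fix one.

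\medskip
{\it Step} 3 : {\it one block.} Let $b$ be a long block, and $I_b$ the interval between its separators. Let $\mathcal E_b$ be the event that $|s_{(x,z)}(u)-F(u)|\leqslant K$ for every $u\in G\cap I_b$ at distance $>\delta$ from all coordinates of $(x,z)$. This event depends only on the points of $b$, and it holds if $F$ witnesses admissibility.

Condition on all the $x_i$ outside $b$. The points of $b$ then have the law of Lemma \ref{block} on $I_b$, with $W(t)$ proportional to $\prod_{i\notin b}|t-x_i|$. Start from a maximum of $W$, and move a distance $s\leqslant|I_b|/2$ towards the farther end of $I_b$. Each factor is multiplied by at least $1-2s/|I_b|$. Integrating over $s$ gives
$$\max W\leqslant2(n+1)/|I_b|\leqslant4n^4.$$
The interval between the quantiles $2/5$ and $3/5$ of $W$ thus has length $\geqslant n^{-4}/20$. The $\delta$-neighbourhoods of the coordinates of $z$ have total length $O(n^{-6})$, and $G$ has mesh $O(n^{-10})$ in $[-2,2]$. So this interval contains a point $u\in G$ at distance $>\delta$ from the coordinates of $z$.

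The sets $\{t<u-\delta\}$ and $\{t>u+\delta\}$ both have $W$-mass $\geqslant1/3$. By Lemma \ref{block}, each of them contains the whole block with probability at least $\kappa=K^{-CK^2}$. The values of $s_{(x,z)}(u)$ in the two cases differ by $4K$, so one of the cases is incompatible with $\mathcal E_b$. The conditional probability of $\mathcal E_b$ is therefore at most $1-\kappa$.

\medskip
The events attached to the other blocks are determined by the points outside $b$. By induction, the probability that $\mathcal E_b$ holds for all long blocks is at most $(1-\kappa)^{B/2}$. The probability in the proposition is thus at most
$$e^{-n}+\exp(Cn^{3/4}-\kappa B/2).$$
As $\kappa=n^{-o(1)}$ in our range of $K$, this gives the result.
\end{proof}

\bigskip
\centerline{\bf Part III : Automorphisms of surfaces}
\bigskip

In \S\ref{negative} we combine the first two parts to prove the upper bound of Theorem \ref{A}, and we prove Theorem \ref{B}. The lower bound of Theorem \ref{A} comes from an explicit family of elements of Weyl groups, given in \S\ref{positive}. We set $m=n+1=d/2$.

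In both constructions we ensure irreducibility by a congruence. Let $S_0\in{\bf F}_3[X]$ be the minimal polynomial of an element $\zeta$ of order $3^m+1$. It has degree $d$, and it is palindromic because $\zeta^{3^m}=\zeta^{-1}$.

\section{Non-realizable Salem numbers}\label{negative}

\begin{proof}[Proof of the upper bound in Theorem \ref{A}]
Apply Proposition \ref{upper} to the set $\mathcal S$ of elements of $\mathcal S_a$ that correspond to realizable Salem numbers $\leqslant T$. By Theorem \ref{C} (b), all points of $U$ are $K$-admissible for an integer $K=O(A)$. For $j\leqslant n/2$, Proposition \ref{probability} gives $p_j\leqslant\exp(-K^{-CK^2}n)$. For $j>n/2$ we use $p_j\leqslant1$. Hence
$$|\mathcal S|\leqslant Cv_na'^{\,n}\exp(-K^{-CK^2}n).$$
Sum over $-2n<a\leqslant T+2n+1$, and compare with Theorem \ref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let the interval be $[T,T+12]$. Let $K=O(\log T/\log d)$ be the bound of Theorem \ref{C} (b) at $T+12$. Set
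$$\ell=\lceil50(K+10)\rceil,\qquad M=\lfloor n/(8\ell)\rfloor.$$
For large $d$ we have $2^\ell\leqslant T^{1/4}$ and $M\geqslant n^{7/8}$. We construct $2^M$ Salem numbers in the interval, with signature functions close to one another but pairwise separated.

\medskip
The real cosine polynomials of degree $<M$ form a space of dimension $M$. By a comparison of volumes, its unit ball for the supremum norm contains $2^M$ elements $g$ at mutual distance $\geqslant1/2$. For each of them, define a real polynomial $b$ by
$$b(e^{i\vartheta})=\tfrac12e^{7Mi\vartheta}g(\vartheta).$$
We have $b(0)=0$, $\deg b<8M$, and $|b|\leqslant1/2$ on the unit disc. Set $\alpha_g(\vartheta)=\arg(1+b(e^{i\vartheta}))$.

If $g\ne g'$, Bernstein's inequality shows that $|g-g'|\geqslant1/4$ on a subinterval of $[0,\pi]$ of length $1/(2M)$. This subinterval contains a point where $e^{7Mi\vartheta}=\pm i$. There $\alpha_g=\pm\arctan(g/2)$, so $|\alpha_g-\alpha_{g'}|\geqslant1/10$. The derivatives of the $\alpha_g$ are $O(n)$, hence
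\begin{equation}\label{separated}
|\alpha_g(\vartheta)-\alpha_{g'}(\vartheta)|\geqslant1/20\quad\text{for some $\vartheta\in[0,\pi]$ with }2\cos\vartheta\in G.
\end{equation}

Let $B=(1+b)^\ell$. The monic polynomial $X^nB(X^{-1})$ has all its roots in the open unit disc. Its argument $\phi(\vartheta)=n\vartheta-\ell\alpha_g(\vartheta)$ therefore increases from $0$ to $n\pi$ on $[0,\pi]$. Define a monic polynomial $Q$ of degree $n$ by
$$Q(X+X^{-1})=X^nB(X^{-1})+X^{-n}B(X),$$
so that $Q(2\cos\vartheta)=2|B(e^{i\vartheta})|\cos\phi(\vartheta)$. Let $u_0>\dots>u_n$ be the points $2\cos\vartheta$ where $\phi\in\pi\Z$. At these points $R_0=(Y-T-6)Q$ alternates in sign, and $|R_0|\geqslant2^{1-\ell}T>3(n+1)$.

Change the coefficients of $X^mR_0(X+X^{-1})$ symmetrically, by at most $3/2$, to get a monic palindromic $S\in\Z[X]$ congruent to $S_0$ modulo $3$. Write $S=X^mR(X+X^{-1})$. Since $|R-R_0|\leqslant3(n+1)$ on $[-2,2]$, the polynomial $R$ has a root in each interval $(u_{j+1},u_j)$, as does $R_0$. Comparing traces, its last root is within $4+3/2$ of $T+6$. As $S$ is irreducible, it is the minimal polynomial of a Salem number $\lambda_g\in(T,T+12)$ of degree $d$. The position of its roots gives
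$$\Big|s_{\lambda_g}(2\cos\vartheta)-\Big(\frac{4n\vartheta}\pi-2n-\frac{4\ell}\pi\alpha_g(\vartheta)\Big)\Big|\leqslant4.$$
By (\ref{separated}), any two of the functions $s_{\lambda_g}$ differ by more than $2K$ at some point of $G$, and by $O(\ell)$ everywhere. If all the $\lambda_g$ were realizable, Theorem \ref{C} (b) would give $2^M$ distinct elements of $\mathcal F$ in a ball of radius $O(\ell)\leqslant n^{1/4}$. This contradicts Theorem \ref{C} (a).
\end{proof}

\section{Realizable Salem numbers}\label{positive}

The construction below is akin to the interlacing constructions of McKee and Smyth \cite{MS}. For $E\subset\Z/d\Z$ and $l\in\Z$, set $b_l(E)=|E\setminus(E+l)|$. This sequence is even and $d$-periodic, and $b_0=0$. We identify such a sequence with $(b_1,\dots,b_m)\in\Z^m$. Let $\Sigma\subset\Z^m$ be the set of finite sums of vectors $b(E)$, and set
$$S_b(X)=X^d+1-\sum_{l=1}^{d-1}(b_l-2)X^l.$$

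\begin{prop}\label{family}
If $b\in\Sigma$ and $\lambda>1$ is a root of $S_b$, then $\lambda$ is the spectral radius of an element of some $W_N$.
\end{prop}

\begin{proof}
Write $b=\sum_kb(E_k)$. Take the lattice with basis $e_0,e_1,e_2$ and $e_{k,i}$, $i\in\Z/d\Z$. Let $P$ exchange $e_1$ and $e_2$, and send $e_{k,i}$ to $e_{k,i+1}$. Let $\epsilon_{k,i}$ be $1$ if $i\in E_k$ and $-1$ otherwise, and set $\nu_{k,i}=(\epsilon_{k,i}-\epsilon_{k,i-1})/2$. The support $\Omega$ of $\nu$ has even cardinality. We show that $\lambda$ is an eigenvalue of $w=J_\Omega P$. Set
$$\theta=(e_0-e_1)+\lambda^{-1}(e_0-e_2)+\sum x_{k,i}e_{k,i},\qquad x_{k,i}=-\epsilon_{k,i}\sum_{l\geqslant0}\lambda^{-l-1}\nu_{k,i-l}.$$
Then $\lambda x_{k,i}=-1-x_{k,i-1}$ on $\Omega$, and $\lambda x_{k,i}=x_{k,i-1}$ elsewhere. It follows that
$$w\theta-\lambda\theta=\Big(\lambda^{-1}-\lambda+\frac{c_0}2+\sum_{l\geqslant1}c_l\lambda^{-l}\Big)(e_0-e_1),$$
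where $c_l=\sum_{k,i}\nu_{k,i}\nu_{k,i-l}=b_{l-1}-2b_l+b_{l+1}$. The coefficient on the right is
$$\lambda^{-1}-\lambda+\frac{(\lambda-1)^2}\lambda\sum_{l\geqslant1}b_l\lambda^{-l}=-\frac{(\lambda-1)^2}{\lambda(\lambda^d-1)}S_b(\lambda)=0.\qedhere$$
\end{proof}

\begin{lemma}\label{polytope}
The convex hull $\Pi\subset[0,m]^m$ of the vectors $b(E)$ has volume at least $(c\sqrt m)^m$.
\end{lemma}

\begin{proof}
Consider the simplex with vertices $(\cos(\pi jl/m))_{1\leqslant l\leqslant m}$, for $0\leqslant j\leqslant m$. By the orthogonality relations for cosines, its volume is $4(m/2)^{(m+1)/2}/m!\geqslant(2m)^{-m/2}$. Each point $\rho$ of this simplex is the correlation sequence of a centred stationary Gaussian process on $\Z/d\Z$. Let $E$ be the random set where this process is positive. By Sheppard's formula, the expectation of $b_l(E)$ is $(m/\pi)\arccos\rho_l$. So $\Pi$ contains the image of the simplex under an injective map whose Jacobian is at least $(m/\pi)^m$ in absolute value.
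\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{A}]
Let $f_1,\dots,f_m$ be the standard basis of $\Z^m$, and ${\bf 1}=\sum f_l$. We have
$$b(\{0\})={\bf 1},\qquad b(\{0,l\})=2\cdot{\bf 1}-f_l\ \ (1\leqslant l<m),\qquad b(\{0,m\})=2\cdot{\bf 1}-2f_m.$$
Hence $4\cdot{\bf 1}-2f_l\in\Sigma$ for all $l$. If $z\in\Z^m$ and $|z|_\infty\leqslant2m^2$, then $2z+16m^3\cdot{\bf 1}\in\Sigma$. Indeed, it is the sum of $\sum_l(2m^2-z_l)(4\cdot{\bf 1}-2f_l)$ and a non-negative integral multiple of ${\bf 1}$.

Let $t=T/(4m)$, and let $x\in\Z^m$ be within $3$ of a point of $t\Pi$ in every coordinate. By Carath\'eodory's theorem, that point is a non-negative combination of $m+1$ vectors $b(E)$. Rounding down the coefficients, we write $x$ as an element of $\Sigma$ plus a vector $z$ as above. Therefore $b=2x+16m^3\cdot{\bf 1}$ belongs to $\Sigma$.

The condition $S_b\equiv S_0\ ({\rm mod}\ 3)$ selects one class of $x$ modulo $3$. By Lemma \ref{polytope}, the number of our vectors $x$ in this class is at least
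$$3^{-m}\,{\rm vol}(t\Pi)\geqslant(cT/\sqrt m)^m.$$
For each of them $S_b$ is irreducible, $S_b(1)<0$, and the coefficients of $S_b$ are at most $T-1$ in absolute value. So $S_b$ has a root $\lambda$ with $1<\lambda\leqslant T$. By Propositions \ref{family} and \ref{reduction}, this is a realizable Salem number of degree $d$. Thus $\Dyn(d,T)\geqslant(cT/\sqrt m)^m$. On the other hand, Theorem \ref{D} and (\ref{volume}) give $\Sal(d,T)\leqslant(CT/\sqrt m)^m$, and the proof of Theorem \ref{A} is complete.
\end{proof}

\end{document}
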